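\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ddd}{\,{\rm d}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\supp}{supp}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Boundary regularity in elasto-plasticity with hardening]
{A short proof of boundary regularity in elasto-plasticity with hardening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider quasi-static elasto-plasticity with kinematic or isotropic
hardening in dimension $d\ge2$. Bul\'{\i}\v{c}ek, Frehse and
Specovius-Neugebauer gave Nikolskii estimates up to the boundary for the
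stress, the hardening variable and their time derivatives, uniform in a
penalty parameter. We derive the spatial estimates from a single comparison
lemma, without interpolation spaces or anisotropic embeddings. For kinematic
hardening we recover their theorem under the same assumptions, and the
exponents in the normal direction rise from $3/5-\delta$ and $1/5-\delta$ to
$2/3$ and $1/3$. For isotropic hardening we obtain the same exponents, also
at the Neumann boundary, but for a smoother load and a smoother boundary.
An example shows that here an extra assumption on the load is unavoidable.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the regularity theory of \cite{BFS} for linearized
elasto-plasticity with hardening. Our aim is to prove its estimates by a
short argument that covers curved boundaries. The main observation is that
the equation for a spatial difference of the solution can be tested by the
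same difference taken at a \emph{later time}. This controls the time
derivative of the difference in every direction, including the normal one.

\subsection{Physical background}
The body occupies a bounded Lipschitz domain $\mO\subset\mathbb R^d$. The
unknowns are the displacement $u$, the stress $\sigma$, the plastic strain
$p$ and the hardening variable $\xi$. We write $\eps(u)$ for the symmetric
gradient, $\sigma_D$ for the deviatoric part and a dot for the derivative in
$t\in(0,T)$. Given a constant symmetric positive definite fourth order tensor
$A$ and a threshold $\kappa>0$, the pair $z=(\sigma,\xi)$ obeys
\begin{equation}\label{model}
-\diver\sigma=f,\qquad \eps(u)=A\sigma+p,\qquad z\in K,\qquad
(\dot p,-H\dot\xi)\in N_K(z),
\end{equation}
where $N_K$ is the normal cone to a closed convex set $K$.

For {\bf kinematic hardening}, $\xi$ is a symmetric matrix, $H$ is a tensor
of the same kind as $A$, and $K=\{|\sigma_D-\xi_D|\le\kappa\}$. The flow rule
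then reads $H\dot\xi=\dot p=|\dot p|(\sigma_D-\xi_D)/\kappa$.
For {\bf isotropic hardening}, $\xi$ is a scalar, $H>0$ is a constant, and
$K=\{|\sigma_D|\le\kappa+\xi\}$. The flow rule is $H\dot\xi=|\dot p|$ and
$\dot p=|\dot p|\sigma_D/(\kappa+\xi)$. In both models $\dot p=0$ in the
interior of $K$.

\subsection{Weak formulation and the main results}
The boundary is split into a Dirichlet part $\partial\mO_D$ of positive
measure\footnote{For the pure Neumann problem, require $u-u_0$ to be
orthogonal to the rigid motions. The proofs are unchanged.} and a Neumann
part $\partial\mO_N$. Put
$\Gamma=\overline{\partial\mO_D}\cap\overline{\partial\mO_N}$ and
\[
\mV=\{v\in W^{1,2}(\mO;\mathbb R^d):v=0\text{ on }\partial\mO_D\},\qquad
\mE=\{\eps(v):v\in\mV\}.
\]
By Korn's inequality, $\mE$ is closed in $L^2(\mO;\mathbb R^{d\times d}_{sym})$.
The data are $\sigma_0\in W^{1,2}(0,T;L^2)$ and $u_0\in W^{1,2}(0,T;W^{1,2})$,
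with $f=-\diver\sigma_0$ and $\eps(u_0(0))=A\sigma_0(0)$. The balance of
forces and the boundary and initial conditions are
\begin{equation}\label{side}
\sigma-\sigma_0\in\mE^\perp,\quad u-u_0\in\mV,\quad
z(0)=(\sigma_0(0),0),\quad u(0)=u_0(0).
\end{equation}
We abbreviate
\[
Mz=(A\sigma,H\xi),\qquad \langle z,\tilde z\rangle=\int_\mO Mz\cdot\tilde z\ddd x,
\qquad \|z\|^2=\langle z,z\rangle .
\]
Call $z$ admissible at time $t$ if $z\in K$ a.e.\ and
$\sigma-\sigma_0(t)\in\mE^\perp$. A \emph{weak solution} is a function
$z\in W^{1,2}(0,T;L^2)$ with $z(0)=(\sigma_0(0),0)$ which, for a.e.\ $t$, is
admissible and satisfies
$\langle\dot z,z-\tilde z\rangle\le\int_\mO\eps(\dot u_0)\cdot(\sigma-\tilde\sigma)\ddd x$
for all admissible $\tilde z$.

For $\mu>0$, the penalized problem consists of \eqref{side} and
\begin{equation}\label{pen}
M\dot z+G'(z)=(\eps(\dot u),0),\qquad G(z):=\mu^{-1}\dist(z,K)^2 .
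\end{equation}
The function $G$ is convex and $G'$ is Lipschitz. In the two models,
respectively,
\begin{align*}
G'(z)&=\mu^{-1}(|\sigma_D-\xi_D|-\kappa)_+\,(m,-m),
 & m&=(\sigma_D-\xi_D)/|\sigma_D-\xi_D|,\\
G'(z)&=\mu^{-1}(|\sigma_D|-\kappa-\xi)_+\,(m,-1),
 & m&=\sigma_D/|\sigma_D| .
\end{align*}
The second formula holds for $\xi\ge0$, which is the case along solutions
because $\partial_\xi G\le0$ everywhere. Thus \eqref{pen} is the approximation
used in \cite{BFS}. We also take over the assumptions made there:
\begin{equation}\label{data}
\begin{gathered}
\|\sigma_{0D}(0)\|_\infty<\kappa,\qquad
\sigma_0\in W^{2,\infty}(0,T;L^2)\cap W^{1,\infty}(0,T;W^{1,2}),\\
u_0\in W^{2,\infty}(0,T;W^{1,2})\cap W^{1,\infty}(0,T;W^{2,2}).
\end{gathered}
\end{equation}

A \emph{tangential field} is a compactly supported Lipschitz vector field $X$
on $\mathbb R^d$ that is tangent to $\partial\mO$ and vanishes near $\Gamma$.
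Its flow is denoted by $\Theta_h$. We write $N^{s,2}$ for the Nikolskii
spaces. In the norm of $L^2(0,T;N^{s,2})$ the supremum over the increments
stands outside the time integral, as it does in the estimates derived in
\cite[Section~2.4]{BFS}.

\begin{Theorem}[Kinematic hardening]\label{TK}
For every $\mu>0$, problem \eqref{side}--\eqref{pen} has a unique solution
$(z^\mu,u^\mu)\in W^{1,2}(0,T;L^2\times W^{1,2})$. Assume \eqref{data} and
put $U=(\sigma^\mu,\xi^\mu,\nabla u^\mu)$. Then the following holds with
constants independent of $\mu$.
\begin{itemize}
\item[(i)] $\sup_t(\|\dot z^\mu\|_2+\|\dot u^\mu\|_{1,2})\le C$. Along a
sequence $\mu\to0$, $(z^\mu,u^\mu)$ converges weakly$^*$ in
$W^{1,\infty}(0,T;L^2\times W^{1,2})$. The limit is a weak solution and
satisfies \eqref{model} a.e.
\item[(ii)] $\|\dot U\|_{N^{1/2,2}(0,T;L^2(\mO))}\le C$.
\item[(iii)] If $\mO\in\mathcal C^{1,1}$, then for each tangential field $X$
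and $|h|\le1$,
\[
\sup_t\|U\circ\Theta_h-U\|_2\le C(X)|h|,\qquad
\int_0^T\|\dot U\circ\Theta_h-\dot U\|_2^2\ddd t\le C(X)|h|.
\]
\item[(iv)] If $\mO\in\mathcal C^{1,1}$, then for each smooth $\phi$ with
$\supp\phi\cap\Gamma=\emptyset$,
\[
\sup_t\|\phi U\|_{N^{2/3,2}(\mO)}
+\|\phi\dot U\|_{L^2(0,T;N^{1/3,2}(\mO))}\le C(\phi).
\]
\end{itemize}
All the estimates hold for the limit as well.
\end{Theorem}

Taking for $X$ a localized coordinate field, in the interior or in a chart
that flattens the boundary, we see that (iii) gives the interior and the
tangential bounds for $U$ in $L^\infty(0,T;W^{1,2})$ and for $\dot U$ in
$L^2(0,T;N^{1/2,2})$. Estimate (iv) covers all directions. Hence
Theorem~\ref{TK} contains \cite[Theorem~1.1]{BFS}, where the normal exponents
are $3/5-\delta$ and $1/5-\delta$.

\begin{Theorem}[Isotropic hardening]\label{TI}
Theorem~\ref{TK} holds for isotropic hardening with
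$U=(\sigma^\mu,\xi^\mu)$, provided that in {\rm(iii)} and {\rm(iv)} we also
assume
\begin{equation}\label{extra}
\sigma_0\in L^\infty(0,T;W^{2,2}),\qquad \mO\in\mathcal C^{2,1},\qquad
X\in\mathcal C^{1,1}.
\end{equation}
\end{Theorem}

The exponents here exceed those of \cite[Theorem~1.2]{BFS}, which at the
Neumann boundary are below $3/5$ and $1/5$ and depend on $d$. However, that
theorem is stated without \eqref{extra}, and we do not prove it in that form.
In fact its interior estimate is false under \eqref{data} alone.

\begin{Theorem}\label{TC}
Consider isotropic hardening in the unit ball of $\mathbb R^3$, with $A=I$,
$H=\kappa=T=1$, $\partial\mO_D=\partial\mO$ and $u_0=0$. There is $\sigma_0$
satisfying \eqref{data} and $\sigma_0(0)=0$ such that
\[
\limsup_{\mu\to0}\ \sup_t\|\nabla\sigma^\mu(t)\|_{L^2(B_{1/2})}=\infty .
\]
\end{Theorem}

The discrepancy arises in \cite[Section~2.2]{BFS} (we refer to the arXiv
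version), where the product of $\partial_j\sigma_0$ with the differentiated
penalty term is left out. This is harmless for kinematic hardening only. As
for the boundary, the proofs in \cite{BFS} are written for the flat case. We
do not know whether $\mathcal C^{1,1}$ suffices in Theorem~\ref{TI}.

Let us comment on earlier work and on what we borrow. Existence goes back to
\cite{Jo}, interior regularity to \cite{Se}, and boundary estimates for both
models to \cite{FL}. Combining forward time differences with the convexity of
the penalty, as in Lemma~\ref{Ltime}, is the idea of \cite{FSp,FSc,BFS}; for
gradient flows see also \cite{Sa,NSV}. Treating a tangentially shifted
solution as a solution with perturbed data follows Knees \cite{Kn}. Deducing
normal from tangential regularity by a stability estimate at each material
point is the approach of Alber and Nesenenko \cite{AN}. The boundary integral
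in Section~\ref{Siso} is handled as in \cite[Lemma~3.2]{BFS}.

The new ingredient is Lemma~\ref{Lcomp}. It replaces the space-time
difference estimate of \cite[Section~2.4]{BFS} and the time interpolation of
\cite[Section~3.1]{BFS}. For kinematic hardening, the normal estimate then
needs one integration by parts and Young's inequality, with no embedding
theorem and no bootstrap. Sections~\ref{S2} and~\ref{S3} prove
Theorems~\ref{TK} and~\ref{TI}. Section~\ref{S4} proves Theorem~\ref{TC} and
is not used elsewhere.

\section{Proof of Theorems~\ref{TK} and~\ref{TI}}\label{S2}
We drop the index $\mu$, and $C$ denotes constants independent of $\mu$ and
of the increments $h,\tau$. We write $\eps=\eps(u)$, $\eps_0=\eps(u_0)$,
$z_0=(\sigma_0,0)$ and $q=G'(z)$. In both models $|q|=\sqrt2\,|H\dot\xi|$, so
\begin{equation}\label{point}
|q|+|\dot\eps|\le C|\dot z| .
\end{equation}
For kinematic hardening we have in addition
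\begin{equation}\label{kin}
\eps=A\sigma+H\xi .
\end{equation}

\subsection{First a priori estimates}
Let $Y=\mE^\perp\times L^2$ and $y=z-z_0$. Since $Y^\perp=\mE\times\{0\}$ in
$L^2$, problem \eqref{side}--\eqref{pen} is equivalent to finding $y(t)\in Y$
with $y(0)=0$ and
\begin{equation}\label{ode}
\langle\dot y,\eta\rangle=\int_\mO
\big((\dot\eps_0,0)-M\dot z_0-G'(z_0+y)\big)\cdot\eta\ddd x
\qquad\text{for all }\eta\in Y ;
\end{equation}
$\dot u-\dot u_0\in\mV$ is then read off from \eqref{pen}. This is an ordinary
differential equation in $Y$ which is globally Lipschitz in $y$, so it has a
unique solution.

Assume \eqref{data} from now on. Then $\dot y$ and $q$ are Lipschitz in time
with values in $L^2$, so $L=\sup_t\|\dot y\|$ is finite. Also $q(0)=0$, whence
$\|\dot y(0)\|\le C$. Differentiate \eqref{ode}, take $\eta=\dot y$ and use
$\int_\mO\dot q\cdot\dot z\ddd x\ge0$, which holds as $G'$ is monotone. This
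gives
\[
\tfrac12\|\dot y(t)\|^2\le C(1+L)+\int_0^t\!\!\int_\mO\dot q\cdot\dot z_0\ddd x\ddd t
\le C(1+L),
\]
where we integrated by parts in time and used \eqref{point}. Hence $L\le C$.
With \eqref{point} and Korn's inequality, this is the bound in (i).

Choose $\mu\to0$ so that $(z^\mu,u^\mu,q^\mu)$ converges weakly$^*$ to some
$(z,u,q)$. The limit satisfies \eqref{side} and $M\dot z+q=(\dot\eps,0)$.
Moreover $z\in K$, because $\dist(z^\mu,K)=\mu|q^\mu|/2$ and $K$ is convex.
The identity
\[
\int_0^T\!\!\int_\mO q\cdot(z-z_0)
=\int_0^T\!\!\int_\mO\dot\eps_0\cdot(\sigma-\sigma_0)
+\int_0^T\langle\dot z,z_0\rangle+\tfrac12\|z(0)\|^2-\tfrac12\|z(T)\|^2
\]
holds for each $\mu$ and for the limit, so
$\limsup\iint q^\mu\cdot z^\mu\le\iint q\cdot z$. For $\tilde z\in L^2$ with
values in $K$ we have $q^\mu\cdot(z^\mu-\tilde z)\ge0$, and therefore
$\iint q\cdot(z-\tilde z)\ge0$. Thus $q\in N_K(z)$ a.e., which is
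\eqref{model}. Testing by $z-\tilde z$ with admissible $\tilde z$ shows that
$z$ is a weak solution. All estimates below pass to the limit by weak lower
semicontinuity, and we return to a fixed $\mu$.

\subsection{Fractional time regularity}
For $0<\tau<T$ put $g^+(t)=g(t+\tau)$ and
\[
R_\tau g=\dot g-\frac{g^+-g}{\tau},\qquad
B_\tau=G(z^+)-G(z)-q\cdot(z^+-z)\ge0 .
\]

\begin{Lemma}\label{Ltime}
We have
$\displaystyle\int_0^{T-\tau}\Big(\|R_\tau z\|^2+\frac1\tau\int_\mO B_\tau\ddd x\Big)\ddd t\le C\tau$.
\end{Lemma}

\begin{proof}
Let $\gamma(t)=\int_\mO G(z)\ddd x$. By (i) and \eqref{point},
$|\dot\gamma|\le C$. Multiply \eqref{pen} by $R_\tau z$. Since
$q\cdot R_\tau z=R_\tau(G(z))+B_\tau/\tau$, while $\dot\eps-\dot\eps_0\in\mE$
and $R_\tau(\sigma-\sigma_0)\in\mE^\perp$, we get
\[
\langle\dot z,R_\tau z\rangle+\frac1\tau\int_\mO B_\tau\ddd x
=-R_\tau\gamma+\int_\mO\dot\eps_0\cdot R_\tau\sigma
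+(\dot\eps-\dot\eps_0)\cdot R_\tau\sigma_0\ddd x .
\]
The integral of the right-hand side over $(0,T-\tau)$ is at most $C\tau$.
Indeed, $\|R_\tau\sigma_0\|_2\le C\tau$. For the other two terms we integrate
by parts: if $g$ is Lipschitz, then $R_\tau g$ is the derivative of
$g(t)-\tau^{-1}\int_t^{t+\tau}g=O(\tau)$. On the left-hand side,
\[
2\langle\dot z,R_\tau z\rangle=\|R_\tau z\|^2+\|\dot z\|^2-\tau^{-2}\|z^+-z\|^2 ,
\]
and by Jensen's inequality and (i),
\[
\int_0^{T-\tau}\tau^{-2}\|z^+-z\|^2\ddd t\le\int_0^T\|\dot z\|^2\ddd t
\le\int_0^{T-\tau}\|\dot z\|^2\ddd t+C\tau .\qedhere
\]
\end{proof}

On $(0,T-2\tau)$ we have $\dot z^+-\dot z=(R_\tau z)^++R_\tau z-2R_{2\tau}z$,
and the remaining interval contributes at most $C\tau$ by (i). Hence
$\int_0^{T-\tau}\|\dot z^+-\dot z\|^2\ddd t\le C\tau$. This is (ii) for
$\dot z$. In the kinematic case, \eqref{kin} and Korn's inequality for
$\dot u-\dot u_0$ give (ii) for $\nabla\dot u$.

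\subsection{The comparison lemma}
We use spatial differences of the form $\Delta g=\phi\,(g\circ\Theta-g)$.
Either $\phi=1$ and $\Theta=\Theta_h$ is the flow of a tangential field, or
$\phi$ is a Lipschitz cut-off at the boundary and $\Theta(x)=x+he_d$ points
into $\mO$, see Section~\ref{S3}. In both cases
$\|\phi\,g\circ\Theta\|_r\le C\|g\|_r$ for $r=1,2$, and
$\|\Delta g\|_2\le C|h|\|g\|_{1,2}$. For $h\ne0$ define
\[
\omega=h^2+\sup_{\substack{\tau,\,t_1\ge0\\ t_1+\tau\le T}}
\bigg|\int_0^{t_1}\!\!\int_\mO\Delta\dot\eps(t)\cdot\Delta\sigma(t+\tau)\ddd x\ddd t\bigg| .
\]

\begin{Lemma}\label{Lcomp}
We have $\displaystyle\sup_t\|\Delta z\|^2\le C\omega$ and
$\displaystyle\int_0^T\|\Delta\dot z\|^2\ddd t\le C\omega^{1/2}$.
\end{Lemma}

\begin{proof}
Write $\hat g=g\circ\Theta$ and $w=\Delta z$, so that $\|w(0)\|\le C|h|$. By
convexity,
\[
q\cdot(\hat z^+-z^+)=q\cdot(\hat z^+-z)-q\cdot(z^+-z)
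\le G(\hat z^+)-G(z^+)+B_\tau .
\]
Adding the same inequality with $z$ and $\hat z$ interchanged yields
\[
-(\hat q-q)\cdot(\hat z^+-z^+)\le B_\tau+\hat B_\tau .
\]
Now test $M\dot w+\Delta q=(\Delta\dot\eps,0)$ by $w^+$. By
Lemma~\ref{Ltime}, and since $B_0=0$,
\begin{equation}\label{key}
\int_0^{t_1}\langle\dot w,w^+\rangle\ddd t\le\omega+C\tau^2
\qquad(\tau\ge0,\ t_1+\tau\le T).
\end{equation}
The case $\tau=0$ is the first assertion. For $\tau>0$ we use
\[
\|\dot w\|^2\le\|R_\tau w\|^2+\frac2\tau\langle\dot w,w^+\rangle
-\frac1\tau\frac{\rm d}{{\rm d}t}\|w\|^2,
\qquad \|R_\tau w\|\le C\|R_\tau z\| ,
\]
where the first inequality follows by expanding $\|R_\tau w\|^2$. Integrate
over $(0,T-\tau)$ and apply Lemma~\ref{Ltime} and \eqref{key}. Using (i) on
$(T-\tau,T)$, we find
\[
\int_0^T\|\dot w\|^2\ddd t\le C(\tau+\omega/\tau).
\]
By (i), this is also true for $\tau\ge T$. Take $\tau=\omega^{1/2}$.
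\end{proof}

For kinematic hardening the displacement gradient is controlled as well. For
$v\in W^{1,2}$ we have
$\|\Delta v\|_2+\|\nabla\Delta v-\Delta\nabla v\|_2\le C|h|\|v\|_{1,2}$. So
\eqref{kin} and Korn's inequality
$\|\Delta v\|_{1,2}\le C(\|\eps(\Delta v)\|_2+\|\Delta v\|_2)$ give
\begin{equation}\label{korn}
\|\Delta\nabla u\|_2\le C(\|\Delta z\|+|h|),\qquad
\|\Delta\nabla\dot u\|_2\le C(\|\Delta\dot z\|+|h|).
\end{equation}
It remains to show that $\omega\le Ch^2$ for tangential differences and
$\omega\le Ch^{4/3}$ for normal ones.

\subsection{Tangential and interior estimates}
Let $\Delta g=\Delta_hg=g\circ\Theta_h-g$. The bi-Lipschitz map $\Theta_h$
preserves $\mO$ and $\partial\mO_D$, hence also $\mV$, and
$|\nabla\Theta_h-I|\le C|h|$. Put $J_h=\det\nabla\Theta_h$ and
$F_h=\cof\nabla\Theta_h$. A change of variables gives
\begin{equation}\label{piola}
\int_\mO(s\circ\Theta_h)F_h\cdot\nabla v\ddd x
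=\int_\mO s\cdot\nabla(v\circ\Theta_{-h})\ddd x=0
\qquad(s\in\mE^\perp,\ v\in\mV).
\end{equation}

\smallskip\noindent{\bf Kinematic hardening.}
Let $P$ be the orthogonal projection onto $\mE$. By \eqref{piola} and Korn's
inequality, $\|P\Delta s\|_2\le C|h|\|s\|_2$ for $s\in\mE^\perp$. For
$v\in\mV$ we have $\eps(\Delta v)\in\mE$, so
$\|(I-P)\Delta\eps(v)\|_2\le C|h|\|v\|_{1,2}$. The differences of $\sigma_0$,
$\dot\sigma_0$ and $\dot\eps_0$ are $O(h)$ in $L^2$ by \eqref{data}. Therefore
\[
\|P\Delta\sigma\|_2+\|P\Delta\dot\sigma\|_2+\|(I-P)\Delta\dot\eps\|_2\le C|h| .
\]
Split
\[
\int_\mO\Delta\dot\eps\cdot\Delta\sigma^+\ddd x
=\int_\mO(I-P)\Delta\dot\eps\cdot\Delta\sigma^+\ddd x
+\int_\mO\Delta\dot\eps\cdot P\Delta\sigma^+\ddd x ,
\]
and integrate the last term by parts in time. By \eqref{kin},
$\|\Delta\eps\|_2\le C\|\Delta z\|$, so
\begin{equation}\label{tan}
\omega\le Ch^2+C|h|\sup_t\|\Delta z\| .
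\end{equation}

\smallskip\noindent{\bf Isotropic hardening.}
Here \eqref{kin} is not available, and we use \eqref{extra} to move both
differences onto the stress. Put $v=\dot u(t)-\dot u_0(t)$ and evaluate
$\sigma,\sigma_0$ at time $t+\tau$. Then
\[
\int_\mO\Delta_h\dot\eps\cdot\Delta_h\sigma\ddd x
=\int_\mO\Delta_h\dot\eps_0\cdot\Delta_h\sigma\ddd x
-\int_\mO\nabla v\cdot(\Delta_h\sigma+J_{-h}\Delta_{-h}\sigma)\ddd x .
\]
Consider the second difference
\begin{align*}
\Lambda\sigma&:=(\sigma\circ\Theta_h)F_h+(\sigma\circ\Theta_{-h})F_{-h}-2\sigma\\
&\phantom{:}=(\Delta_h\sigma)F_h+(\Delta_{-h}\sigma)F_{-h}+\sigma(F_h+F_{-h}-2I).
\end{align*}
As $X\in\mathcal C^{1,1}$, the map $h\mapsto F_h(x)$ has a bounded second
derivative, uniformly in $x$. Hence $|F_h+F_{-h}-2I|\le Ch^2$ and
$\|\Lambda\sigma_0\|_2\le Ch^2\|\sigma_0\|_{2,2}$. Since
$\|\Delta_{-h}\sigma\|_2\le C\|\Delta_h\sigma\|_2$, we get
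\[
\|\Delta_h\sigma+J_{-h}\Delta_{-h}\sigma-\Lambda\sigma\|_2
\le Ch^2+C|h|\|\Delta_h\sigma\|_2 .
\]
Finally, $\int_\mO\nabla v\cdot\Lambda\sigma=\int_\mO\nabla v\cdot\Lambda\sigma_0=O(h^2)$
by \eqref{piola}. So \eqref{tan} holds again.

\smallskip
In both cases, \eqref{tan} and Lemma~\ref{Lcomp} give
$\omega\le Ch^2+C|h|\omega^{1/2}$, that is, $\omega\le Ch^2$. Now
Lemma~\ref{Lcomp}, together with \eqref{korn} in the kinematic case, proves
(iii).

\section{Estimates in the normal direction}\label{S3}
Fix a point of $\partial\mO\setminus\Gamma$. Choose coordinates in which it is
the origin and $\mO=\{x_d>g(x')\}$ nearby, with $\nabla g(0)=0$. The
flattening $y=(x',x_d-g(x'))$ preserves volume, and
\[
\frac{\partial}{\partial y_j}=X_j:=\partial_j+(\partial_jg)\,\partial_d\quad(j<d),
\qquad \frac{\partial}{\partial y_d}=\partial_d .
\]
Let $\nu=(-\nabla g,1)$. For a vector field $v$ and a symmetric matrix field
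$s$,
\begin{equation}\label{split}
\eps(v)\cdot s=\sum_{j<d}X_jv\cdot se_j+\partial_dv\cdot s\nu,\qquad
\diver s=\sum_{j<d}X_j(se_j)+\partial_d(s\nu),
\end{equation}
the second identity being the distributional adjoint of the first. By (iii),
$X_jU$ is bounded in $L^\infty(0,T;L^2)$ near the origin. Since
$\diver\sigma=-f$, it follows that
\begin{equation}\label{trac}
\partial_d(\sigma\nu)\ \text{ is bounded in $L^\infty(0,T;L^2)$ near the origin.}
\end{equation}

Take a smooth cut-off $\phi=\phi_1(y')\phi_2(y_d)$ with small support, equal
to $1$ near the origin and with $\phi_2=1$ on $[0,2h_0]$, where $h_0$ is
small. For $0<h\le h_0$ let $Dv=v(\cdot+he_d)-v$ and $\Delta v=\phi Dv$. Note
that $D$ commutes with $X_j$, with $\partial_d$ and with multiplication by
$\nu$. We claim that
\begin{equation}\label{goal}
\omega\le Ch^{4/3}.
\end{equation}

This implies (iv). Indeed, Lemma~\ref{Lcomp}, with \eqref{korn} in the
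kinematic case, then gives the exponents $2/3$ for $U$ and $1/3$ for $\dot U$
in the direction $y_d$, while (iii) covers the other directions and the
interior. Nikolskii norms of order less than one are invariant under
bi-Lipschitz changes of variables, so a partition of unity completes the
proof.

\subsection{The case of kinematic hardening}
By (iii), $\partial_dX_ju=X_j\partial_du$ is bounded in $L^\infty(0,T;L^2)$
near the origin. Together with \eqref{trac}, this yields
\[
\|\Delta X_ju\|_2+\|\Delta(\sigma\nu)\|_2\le Ch .
\]
By \eqref{split},
\[
\Delta\dot\eps\cdot\Delta\sigma^+
=\sum_{j<d}\Delta X_j\dot u\cdot\Delta\sigma^+e_j
+\Delta\partial_d\dot u\cdot\Delta(\sigma^+\nu).
\]
Integrate the sum by parts in time, and use \eqref{korn} in the last term.
With Lemma~\ref{Lcomp} we obtain
\[
\omega\le Ch^2+Ch\Big(\sup_t\|\Delta z\|+\int_0^T\|\Delta\dot z\|\ddd t\Big)
\le Ch^2+Ch(\omega^{1/2}+\omega^{1/4}).
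\]
Young's inequality gives \eqref{goal}, and Theorem~\ref{TK} is proved.

\subsection{The case of isotropic hardening}\label{Siso}
Let $S_h=\{0<y_d<h\}$ and $W=\phi\dot u$, and set
\[
a_h=\|\phi\dot z\|_{L^2((0,T)\times S_h)},\qquad
b_h=\|\nabla_yW\|_{L^2((0,T)\times S_h)} .
\]
We derive three inequalities between $\omega$, $a_h$ and $b_h$. First,
integration by parts in space, which is justified by \eqref{split} and
\eqref{trac}, gives
\begin{multline*}
\int_\mO\Delta\dot\eps\cdot\Delta\sigma^+\ddd x
=\int_\mO\Delta\dot u\cdot\Delta f^+-2D\dot u\cdot(\Delta\sigma^+)\nabla\phi\ddd x\\
-\int_{\{y_d=0\}}\phi^2D\dot u\cdot D(\sigma^+\nu)\ddd y' .
\end{multline*}
By \eqref{extra}, $\|\Delta f^+\|_2\le Ch$. In the boundary term we write both
differences as integrals over $0<y_d<h$. By \eqref{trac}, this term is at most
$Ch\|\partial_dW\|_{L^2(S_h)}$ in absolute value. Thus
$\omega\le C(h^2+h\omega^{1/2}+hb_h)$, and so
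\begin{equation}\label{I1}
\omega\le C(h^2+hb_h).
\end{equation}

Second, the norms of $\phi\dot z$ on the two halves $S_h$ and
$S_{2h}\setminus S_h$ of $S_{2h}$ differ by at most the norm of
$\Delta\dot z$, and the smaller of them is at most $2^{-1/2}a_{2h}$. By
Lemma~\ref{Lcomp},
\begin{equation}\label{I2}
a_h\le2^{-1/2}a_{2h}+C\omega^{1/4}.
\end{equation}

Third, tile $S_{2h}$ by cubes $Q$ of side $2h$. Let $\Omega$ be the mean over
$Q$ of the skew part of $\nabla_yW$. Korn's inequality reads
$\|\nabla_yW-\Omega\|_{L^2(Q)}\le C_d\|\eps_y(W)\|_{L^2(Q)}$, with $C_d$
independent of $h$. As $\Omega$ is constant,
\[
\|\nabla_yW\|_{L^2(Q\cap S_h)}
\le2^{-1/2}\|\nabla_yW\|_{L^2(Q)}+C_d\|\eps_y(W)\|_{L^2(Q)} .
\]
By \eqref{point},
$|\eps_y(W)|\le|\nabla g||\nabla_yW|+C|\phi\dot z|+|\nabla\phi||\dot u|$. The
last term has norm at most $Ch^{1/2}$ in $L^2(S_{2h})$, by (i) and the
one-dimensional Sobolev inequality. Take $\supp\phi$ so small that
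$2^{-1/2}+C_d|\nabla g|\le3/4$ on it. Summing over the cubes and integrating
in time by Minkowski's inequality, we get
\begin{equation}\label{I3}
b_h\le\tfrac34b_{2h}+Ca_{2h}+Ch^{1/2}.
\end{equation}

For $0<h_*<h_0$, let $\mathsf a$ and $\mathsf b$ be the suprema of
$h^{-1/3}a_h$ and $h^{-1/3}b_h$ over $[h_*,2h_0]$. On $[h_0,2h_0]$ both
quotients are bounded by (i). Since $2^{-1/2}<3/4<2^{-1/3}$, the inequalities
\eqref{I1}--\eqref{I3} give
\[
\mathsf a\le C(1+\mathsf b^{1/4}),\qquad \mathsf b\le C(1+\mathsf a),
\]
with $C$ independent of $h_*$. Hence $b_h\le Ch^{1/3}$, and \eqref{I1} gives
\eqref{goal}. Theorem~\ref{TI} is proved.

\section{Proof of Theorem~\ref{TC}}\label{S4}
The mechanism is ratcheting: when the stress circles the yield surface $N$
times, a small constant change in one of its components is amplified $N$-fold
in another.

\subsection{Reduction to a bound for small data}
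Let $\mB_0$ be the set of those $\sigma_0$ in \eqref{data} that vanish for $t$
near $0$. Let $\mB$ be its closure in the norm
$\|\ddot\sigma_0\|_{L^\infty(L^2)}+\|\dot\sigma_0\|_{L^\infty(W^{1,2})}$. By
\eqref{ode}, $\sigma^\mu(t)\in L^2$ depends continuously on $\sigma_0$, so the
sets
\[
\{\sigma_0\in\mB:\ \|\nabla\sigma^\mu(t)\|_{L^2(B_{1/2})}\le n
\text{ for all $t$ and all }\mu\le1/n\}
\]
are closed. Suppose the theorem is false. Then these sets cover $\mB$, and by
Baire's theorem one of them contains a ball of radius $\epsilon$ with centre
in $\mB_0$. The centre vanishes on some interval $[0,t_0]$, so adding it to
the data does not change the solution on this interval. Hence
\begin{equation}\label{baire}
\|\nabla\sigma^\mu(t_0)\|_{L^2(B_{1/2})}\le n\qquad
\text{whenever }\|\sigma_0\|_\mB<\epsilon,\ \mu\le1/n .
\end{equation}
We shall contradict this.

\subsection{A single material point}
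Put $m_1=(e_1\otimes e_3+e_3\otimes e_1)/\sqrt2$ and
$m_2=(e_1\otimes e_2+e_2\otimes e_1)/\sqrt2$. For the stress
$\sigma=am_1+bm_2$ and the strain $\alpha m_1+\beta m_2$, equation \eqref{pen}
reads
\[
\dot a+\dot\xi\frac a{|\sigma|}=\dot\alpha,\qquad
\dot b+\dot\xi\frac b{|\sigma|}=\dot\beta,\qquad
\mu\dot\xi=(|\sigma|-1-\xi)_+ .
\]
All initial values are zero. Fix a smooth nondecreasing $\eta(t)$ that
vanishes near $0$ and equals $1$ for $t\ge t_0/2$. Given $N\in\mathbb N$, take
a smooth $\theta(t)$ with $\theta=0$ on $[0,t_0/2]$ and $\theta(t_0)=2\pi N$,
and let $\varrho=1+\mu^2$. The choice
$(a,b)=\varrho\eta(\cos\theta,\sin\theta)$ determines $\xi=\bar\xi$ and
$\beta$. Keep this $\beta$, replace $a$ by
$a_\lambda=\eta(\varrho\cos\theta+\lambda)$ with $0\le\lambda\le1$, and solve
for $b_\lambda,\xi_\lambda,\alpha_\lambda$. Since $G'$ is Lipschitz,
$\dot\beta$ and $\dot\alpha_\lambda$ are Lipschitz in $(t,\lambda)$. We claim
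that for every small $\mu$ there is $\delta\in(0,1)$ with
\begin{equation}\label{amp}
b_\delta(t_0)-b_0(t_0)\ge N\delta .
\end{equation}

On $[0,t_0/2]$ we have $\beta=b_\lambda=0$ and
\[
\xi_\lambda(t)=\mu^{-1}\int_0^te^{(t'-t)/\mu}
\big((\varrho+\lambda)\eta(t')-1\big)_+\ddd t' .
\]
For $\lambda=0$ this formula holds for all $t$, so $0\le\bar\xi<\mu^2$ and
$0\le\dot{\bar\xi}\le\mu$. On $[t_0/2,t_0]$ the unperturbed path therefore
stays in the region $|\sigma|>1+\xi$, where the system is smooth. So the right
derivative $(Y_1,Y_2)$ of $(b_\lambda,\xi_\lambda)$ at $\lambda=0$ exists. It
satisfies $Y_1(t_0/2)=0$, $0\le Y_2(t_0/2)\le1$ and
\[
\mu\dot Y_2=Z:=\cos\theta+Y_1\sin\theta-Y_2,\qquad
\dot Y_1=-\dot Y_2\sin\theta+O(\mu)(1+|Y_1|).
\]
Consequently,
\[
\frac12\frac{\rm d}{{\rm d}t}\big(Y_1^2+(Y_2-\cos\theta)^2\big)+\frac{Z^2}{\mu}
=(Y_2-\cos\theta)\dot\theta\sin\theta+O(\mu)(1+Y_1^2).
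\]
By Gronwall's lemma, $Y_1$ and $Y_2$ stay bounded as $\mu\to0$, and
$\int Z^2\ddd t=O(\mu)$. The function $V=Y_1+Y_2\sin\theta$ satisfies
$\dot V=\dot\theta\,Y_2\cos\theta+O(\mu)$ and
$(1+\sin^2\theta)Y_2=\cos\theta+V\sin\theta-Z$. Hence
\[
\frac{\rm d}{{\rm d}t}\frac{V}{\sqrt{1+\sin^2\theta}}
=\dot\theta\,\frac{\cos^2\theta-Z\cos\theta}{(1+\sin^2\theta)^{3/2}}+O(\mu).
\]
Integrating over $[t_0/2,t_0]$, we find
\[
\lim_{\mu\to0}Y_1(t_0)
=N\int_0^{2\pi}\frac{\cos^2\theta\ddd\theta}{(1+\sin^2\theta)^{3/2}}
\ge\frac{N\pi}{2^{3/2}}>N ,
\]
which proves \eqref{amp}. Fix such $\mu\le1/n$ and $\delta$.

\subsection{Oscillation and scaling}
Let $\chi\in\mathcal C_c^\infty(B_1)$ with $0\le\chi\le1$, equal to $1$ on a
ball $B'\supset B_{1/2}$. For large $k$ put
$\lambda(x_3)=\delta\sin^2(kx_3)$ and
\[
u(t,x)=\sqrt2\,\chi(x)\Big(\beta(t)x_2+\int_0^{x_3}\alpha_{\lambda(s)}(t)\ddd s\Big)e_1 .
\]
At each point $x$, define $z$ by \eqref{pen} and $z(0)=0$. Then $z$ vanishes
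outside $\supp\chi$ and for $t$ near $0$. By Gronwall's lemma,
\[
|\nabla\dot z|\le Lk+C_\chi,\qquad |\ddot z|\le C_\chi ,
\]
where $L$ is independent of $\chi$ and $k$, and $C_\chi$ is independent of $k$.

On $B'$ we have $\eps(u)=\alpha_\lambda m_1+\beta m_2$, so
$\sigma=a_\lambda m_1+b_\lambda m_2$ by uniqueness. Since $m_2e_3=0$, it
follows that $|\diver\dot\sigma|\le\delta k|\dot\eta|$ on $B'$. Choose $B'$
with $L|B_1\setminus B'|^{1/2}\le\delta$. By \eqref{amp}, the component
$b_\lambda(t_0)$ changes by at least $N\delta$ between consecutive multiples
of $\pi/(2k)$ in $x_3$. Thus, for large $k$,
\[
\sup_t\|\diver\dot\sigma\|_2\le C_0\delta k,\qquad
\|\nabla\sigma(t_0)\|_2\ge c_0N\delta k ,
\]
where $C_0$ depends only on $\eta$ and $c_0>0$ is absolute.

For $r<1/2$, the pair $z_r=z(t,x/r)$, $u_r=ru(t,x/r)$ still satisfies
\eqref{pen} and is supported in $B_r$. It is therefore the solution for the
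data $u_0=0$ and $\sigma_0=P\sigma_r$, with $P$ the projection onto $\mE$.
Here $\sigma_0=\eps(v)$, where $v\in W_0^{1,2}(B_1)$ solves
$\diver\eps(v)=\diver\sigma_r$. The $W^{2,2}$ estimate for this Lam\'e system
gives $\|\dot\sigma_0\|_{1,2}\le C\|\diver\dot\sigma_r\|_2$. So
$\sigma_0\in\mB_0$ and
\[
\|\sigma_0\|_\mB\le C_1r^{1/2}\delta k+C_\chi r^{3/2},\qquad
\|\nabla\sigma_r(t_0)\|_{L^2(B_{1/2})}\ge c_0Nr^{1/2}\delta k .
\]
As $C_1$ depends only on $\eta$, we may assume that $N$ was chosen with
$c_0N\epsilon>2C_1n$. Define $r$ by $C_1r^{1/2}\delta k=\epsilon/2$. For large
$k$ we get $\|\sigma_0\|_\mB<\epsilon$ and
$\|\nabla\sigma_r(t_0)\|_{L^2(B_{1/2})}>n$. This contradicts \eqref{baire} and
proves Theorem~\ref{TC}.

\end{document}
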